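# Mesoscopic quantum superpositions in a bimodal Bose gas at arbitrary temperature: an exact scheme and its error budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collisional preparation of spin cat states in a two-component Bose gas that is not in its motional ground state. The known scheme for weakly interacting condensates needs $k_BT$ below about a quarter of the single-particle energy gap. We show that this restriction can be removed in one-dimensional harmonic guides. If one component is impenetrable and the other is ideal, half a trap period turns a coherent spin state into an exact cat state, for any motional state and any distribution of the atom number. One-body losses in the ideal component do not lower the fidelity. At finite repulsion $g$ we prove an explicit infidelity bound of order $\bar N_a^4e/g^2$, where $\bar N_a$ is the mean population of the interacting component and $e$ is the initial energy per particle. No two-mode or Bogoliubov approximation is made.

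## I. Introduction

A Kerr nonlinearity turns a coherent state into a superposition of two coherent states [1], and its collective-spin analogue produces Greenberger-Horne-Zeilinger (GHZ) states [2]. In a bimodal Bose-Einstein condensate, elastic collisions supply the nonlinearity. The obstacles are particle losses, fluctuations of the atom number and thermal excitations.

Pawłowski, Fadel, Treutlein, Castin and Sinatra [3] analysed all three. In a two-mode model at zero temperature, they showed that number fluctuations and the losses of one component can be compensated by making that component effectively non-interacting (see also [4]). For thermal excitations their conclusion was negative. In the Bogoliubov theory of a gas in a box, a single excitation is enough to spoil the cat, even when only the spin is observed. They obtained the requirement

$$k_BT<\Delta/4, \tag{1}$$

where $\Delta$ is the single-particle gap, and noted that fine tuning can gain a factor of two. Condition (1) restricts the entropy of the whole sample, so adiabatic decompression does not help.

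To our knowledge this restriction has not been lifted for a many-atom Bose gas. Nolan and Haine [5] studied multimode effects starting from a ground-state condensate, and found that faster cat formation degrades the Fisher information. Recent fast GHZ protocols [6] take a pure spin Hamiltonian as given. Two collisional schemes do tolerate thermal motion:

- The gate of Calarco *et al.* [7] is approximately insensitive to temperature, for two atoms that start in well separated wave packets.
- The GHZ protocol of Beverland *et al.* [8] applies to fermions in singly occupied orbitals of a square well, to first order in the interaction.

The aim of this paper is to remove condition (1) for any number of bosons and any degree of degeneracy, while retaining the compensation of number fluctuations and one-body losses. We use the sign of Girardeau's Bose-Fermi mapping [9]. Such a sign is known to give a phase gate between hard-core excitations [10], and to give graph states under mirror inversion of a spin chain [11]. In those works the qubits are carried by the excitations of a chain. Here they are the internal states of a gas whose motion is arbitrary.

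In section II we derive the exact cat state. In section III we add losses. Section IV contains the main quantitative result, a fidelity bound at finite coupling and arbitrary temperature, together with two variants. We conclude in section V. The two estimates on which section IV rests are proved in the appendices.

## II. Exact cat state after half a trap period

### A. Proposed procedure

The atoms have two internal states $a$ and $b$ and move along one axis in a harmonic potential of frequency $\omega$. We set $\hbar=m=\omega=k_B=1$, so that $\Delta=1$, and define

$$h_n(g)=\sum_{i=1}^n\frac{p_i^2+x_i^2}{2}+g\sum_{i<j}\delta(x_i-x_j). \tag{2}$$

For $g=\infty$ this means that the wave function vanishes at contact.

The gas initially contains $N$ atoms with probability $p(N)$. They are all in state $a$, with an arbitrary bosonic orbital density operator $\rho_N$. An instantaneous pulse prepares

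$$\hat\rho(0)=\sum_Np(N)\,\rho_N\otimes\big(|u\rangle\langle u|\big)^{\otimes N},\qquad |u\rangle=\alpha|a\rangle+\beta|b\rangle, \tag{3}$$

with $\alpha=\cos(\theta/2)$ and $\beta=\sin(\theta/2)$.

As in Ref. [3], the components are then separated so that there are no $a$-$b$ collisions, and they are superposed again at the end. Here they are displaced sideways into parallel guides, and we take both displacements as instantaneous on the axial time scale. In between, the Hamiltonian is

$$\hat H=h_{N_a}(g_a)+h_{N_b}(g_b).$$

Until section IV C we take $g_b=0$.

The target is the spin state

$$|{\rm cat}_\theta\rangle_N=\frac{e^{-i\pi/4}|u_+\rangle^{\otimes N}+e^{i\pi/4}|u_-\rangle^{\otimes N}}{\sqrt2},\qquad |u_\pm\rangle=\pm\alpha|a\rangle-i\beta|b\rangle . \tag{4}$$

For $\theta=\pi/2$ it is a GHZ state. Up to a rotation, it is the ideal cat of Ref. [3], with Fisher information $N^2\sin^2\theta+N\cos^2\theta$. We use the spin fidelity of that reference, summed over the final atom number $M$:

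$$\mathcal F=\sum_M{\rm Tr}\big[\hat\rho(t_{\rm cat})\;\mathbb 1_{\rm orb}\otimes|{\rm cat}_\theta\rangle_M\,{}_M\langle{\rm cat}_\theta|\big]. \tag{5}$$

This is the only fidelity that can be improved. The overlap of a thermal state with a pure orbital and spin target cannot be raised above the ground-state probability by any unitary evolution [3].

We show that for $g_a=\infty$ the evolution operator at $t_{\rm cat}=\pi/\omega$ is

$$\hat U_\infty=\hat\Pi\;e^{-i\pi\hat N_a^2/2}\,(-i)^{\hat N_b}, \tag{6}$$

where $\hat\Pi$ reflects the positions of all the atoms. Consequently **$\mathcal F=1$ for all $p(N)$ and all $\rho_N$.**

### B. Proof in the hard-core limit

Let $|A\rangle$ be the spin state in which the atoms with labels in the set $A$ are in $a$ and the others are in $b$. For a symmetric orbital function $\Psi$,

$$\Psi\otimes|u\rangle^{\otimes N}=\sum_A\alpha^{|A|}\beta^{N-|A|}\,\Psi\otimes|A\rangle . \tag{7}$$

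The Hamiltonian does not mix these terms. In each of them the coordinates in $A$ evolve under $h_{|A|}(g_a)$ and the others under $h_{N-|A|}(0)$.

The oscillator level $k$ has parity $(-1)^k$ and acquires the phase $-i(-1)^k$ in a time $\pi$. For $n$ free particles of any statistics, therefore,

$$e^{-i\pi h_n(0)}=(-i)^n\,\Pi .$$

Multiplication by $S=\prod_{i<j}{\rm sgn}(x_j-x_i)$ is a unitary map from symmetric to antisymmetric square-integrable functions. It transforms $h_n(\infty)$ into the free-fermion Hamiltonian [9]. A reflection reverses every factor of $S$, so $\Pi S=(-1)^{n(n-1)/2}S\,\Pi$. It follows that

$$e^{-i\pi h_n(\infty)}=S\,(-i)^n\Pi\,S=e^{-i\pi n^2/2}\,\Pi . \tag{8}$$

The reflections of the $a$ and $b$ coordinates combine into $\hat\Pi$, which does not depend on $A$. This proves (6).

For integer $n$ one has $e^{-i\pi n^2/2}=[e^{-i\pi/4}+e^{i\pi/4}(-1)^n]/\sqrt2$. Hence

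$$\hat U_\infty\big(\Psi\otimes|u\rangle^{\otimes N}\big)=(\Pi\Psi)\otimes|{\rm cat}_\theta\rangle_N . \tag{9}$$

Mixed states follow by linearity. Neither the orientation of the two branches nor their relative phase depends on $N$. Also, $\hat U_\infty^2=(-1)^{\hat N}$, so the phase revival at $2t_{\rm cat}$ is complete at every temperature.

### C. Physical interpretation

In a harmonic trap, two free trajectories cross exactly once per half period, whatever their amplitudes. A hard-core collision contributes a phase $\pi$, whatever the relative velocity. Each of the $N_a(N_a-1)/2$ pairs of $a$ atoms thus contributes one minus sign, and the motion keeps no record of which atoms were in $a$.

In a weakly interacting condensate, by contrast, the collisional phase depends on the modes that the atoms occupy. The random partition of the thermal atoms between $a$ and $b$ then dephases the spin [3].

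## III. Particle losses and fluctuations of the atom number

We now include one-body losses through the multimode master equation

$$\frac{d\hat\rho}{dt}=-i[\hat H,\hat\rho]+\sum_{\sigma=a,b}\gamma_\sigma\!\int\! dx\Big(\hat\psi_\sigma\hat\rho\,\hat\psi_\sigma^\dagger-\tfrac12\{\hat\psi_\sigma^\dagger\hat\psi_\sigma,\hat\rho\}\Big). \tag{10}$$

Let $\eta_\sigma=e^{-\pi\gamma_\sigma}$, and let $\bar N_a$ and $\bar N_b$ be the initial mean populations. Unequal losses change the polar angle to $\theta'$, where

$$\tan(\theta'/2)=\sqrt{\eta_b/\eta_a}\,\tan(\theta/2).$$

This shift is deterministic and can be anticipated in the pulse. We therefore use $\theta'$ in the fidelity (5).

We show that for $g_a=\infty$ and every initial state (3),

$$\mathcal F\ \ge\ \sum_Np(N)\big[1-\alpha^2(1-\eta_a)\big]^N\ \ge\ 1-\pi\gamma_a\bar N_a . \tag{11}$$

The rate $\gamma_b$ does not appear. Losses in $b$ make the cat smaller, but the surviving atoms remain in a perfect cat state. This extends the one-body compensation of Ref. [3] from two modes at zero temperature to all modes at any temperature.

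### Proof

The decomposition that follows holds for any $g_a$. Expand the solution of (10) in the number of jumps in $a$. Every term is a positive operator, so we obtain a lower bound on $\mathcal F$ by keeping only the term $\hat\rho^{(0)}$ with no such jump.

The operator $\hat N_a$ commutes with $\hat H$. The $b$ dissipator does not involve the $a$ field and is invariant under one-body unitary transformations of the $b$ field. As $g_b=0$, it commutes with the Hamiltonian part of (10). We may thus apply the losses first and the lossless evolution $\hat U=e^{-i\pi\hat H}$ afterwards.

The Kraus operator for losing $k$ atoms from $b$ at $y_1,\dots,y_k$, and none from $a$, is

$$\sqrt{(1-\eta_b)^k/k!}\;\;\eta_a^{\hat N_a/2}\eta_b^{\hat N_b/2}\;\hat\psi_b(y_1)\cdots\hat\psi_b(y_k).$$

The operator $\hat\psi_b(y)$ maps $\Psi\otimes|u\rangle^{\otimes N}$ to $\sqrt N\beta\,\Psi(\cdot\,,y)\otimes|u\rangle^{\otimes(N-1)}$. Integrating over the $y_j$ gives

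$$\hat\rho^{(0)}(t_{\rm cat})=\sum_Np(N)\sum_{M=0}^NW_{NM}\;\hat U\Big[\rho_N^{(M)}\otimes\big(|u'\rangle\langle u'|\big)^{\otimes M}\Big]\hat U^\dagger . \tag{12}$$

Here $\rho_N^{(M)}$ is the normalized $M$-body reduction of $\rho_N$, the state $|u'\rangle$ has polar angle $\theta'$, and

$$W_{NM}=\binom NM\big(\alpha^2\eta_a+\beta^2\eta_b\big)^M\big[\beta^2(1-\eta_b)\big]^{N-M}.$$

For $g_a=\infty$, equation (9) shows that each term of (12) has unit fidelity. The weights add up to $\sum_MW_{NM}=[1-\alpha^2(1-\eta_a)]^N$, which proves (11).

## IV. Spin fidelity at finite interaction strength

Let $0<g_a<\infty$. Define the initial energy per particle and the mean population of $a$ at given $N$ by

$$e_N=\frac1N{\rm Tr}\big[\rho_N\,h_N(g_a)\big],\qquad \mu_N=N\alpha^2 .$$

Our main result is that, for every initial state (3) and all loss rates,

$$\boxed{\;1-\mathcal F\ \le\ \pi\gamma_a\bar N_a+\frac{\pi^2}{3g_a^2}\sum_Np(N)\,e_N\,\mu_N^2(\mu_N+3)^2\;} \tag{13}$$

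This inequality holds at every coupling and has no neglected remainder. The motional state enters only through its mean energy.

### A. Proof

Appendix A establishes the following estimate. If $\Psi$ is symmetric in the $n$ coordinates on which $h_n$ acts, and possibly depends on other coordinates, then

$$\Big\|\big(e^{-i\pi h_n(g)}-e^{-i\pi n^2/2}\Pi\big)\Psi\Big\|^2\le\frac{\pi^2s_n^2}{g^2}\,\langle\Psi|h_n(g)|\Psi\rangle,\qquad s_n^2=\frac{n(n^2-1)}3 . \tag{14}$$

Consider one term of (12), and by linearity a pure input $\Phi=\Psi\otimes|u'\rangle^{\otimes M}$. By (9), $\hat U_\infty\Phi$ lies in the range of the projector on the cat state. The infidelity of this term is therefore at most $\|(\hat U-\hat U_\infty)\Phi\|^2$.

The components in (7) are orthogonal, so this squared norm is the weighted sum over $A$ of the left side of (14), with $n=|A|$. Bose symmetry gives, in any reduction of $\rho_N$,

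$$\langle h_n(g_a)\rangle=n\Big[\tfrac12\langle p_1^2+x_1^2\rangle+\tfrac{n-1}2\,g_a\langle\delta(x_1-x_2)\rangle\Big]\le n\,e_N .$$

After summing over $M$ with the weights $W_{NM}$, a given $n$ has the weight

$$\binom Nn(\alpha^2\eta_a)^n\beta^{2(N-n)}\le\binom Nn\alpha^{2n}\beta^{2(N-n)} .$$

It remains to average $3ns_n^2=n^2(n^2-1)$ over this binomial law. In terms of the falling factorials $n^{(k)}=n(n-1)\cdots(n-k+1)$, whose means are at most $\mu_N^k$,

$$n^2(n^2-1)=n^{(4)}+6n^{(3)}+6n^{(2)} .$$

The average is thus at most $\mu_N^2(\mu_N+3)^2$. Adding the weight of the terms with a jump in $a$, bounded as in (11), gives (13).

### B. Temperature dependence and examples

Let $\rho_N$ be the canonical state of $h_N(g_a)$ at temperature $T$, with partition function $Z_{g_a}(T)$. The levels increase with the coupling, so $Z_\infty\le Z_{g_a}\le Z_0$, where

$$Z_0(T)=e^{-N/2T}\prod_{k=1}^N\big(1-e^{-k/T}\big)^{-1},\qquad Z_\infty(T)=e^{-N(N-1)/2T}Z_0(T).$$

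Jensen's inequality gives $e^{Ne_N/2T}\le Z_{g_a}(2T)/Z_{g_a}(T)\le Z_0(2T)/Z_\infty(T)$. Therefore

$$e_N\le N-\frac12+\frac{2T}N\sum_{k=1}^N\ln\big(1+e^{-k/2T}\big)\le N+2T\ln2 .$$

For fixed $N$, and with the units restored, (13) becomes

$$1-\mathcal F\le\bar N_a\gamma_at_{\rm cat}+\frac{\pi^2\hbar^2}{3mg_a^2}\,\bar N_a^2(\bar N_a+3)^2\,\big(N\hbar\omega+2\ln2\;k_BT\big). \tag{15}$$

**Equation (15) replaces condition (1).** The thermal error bound is linear in $T$, and it is cancelled by a coupling that grows as $\sqrt T$. No condensate is needed.

At fixed $g_a>0$ and fixed $k_BT/\hbar\omega$, the second term also vanishes as $\omega\to0$. Any repulsion thus suffices at any value of $k_BT/\Delta$, at the price of a longer $t_{\rm cat}$.

The ideal-gas initial state used in Ref. [3] is covered too. In that case $e_N$ grows linearly with $g_a$, and the second term of (13) is $O(1/g_a)$.

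As an illustration, take $g_a=10^4$ in oscillator units, $\gamma_at_{\rm cat}=10^{-3}$ and any $\gamma_b$. Substitution in (15) gives:

| $N$ | $\bar N_a$ | $k_BT/\hbar\omega$ | loss term | coupling term | $\mathcal F$ |
|---|---|---|---|---|---|
| 20 | 10 | 20 | 0.010 | 0.027 | $>0.96$ |
| 150 | 6 | 100 | 0.006 | 0.028 | $>0.96$ |

The second line has nearly the populations of the rubidium optimum of Ref. [3]. In units of the gap, the two temperatures exceed the limit (1) by factors of 80 and 400. Such a coupling would in practice call for a confinement-induced resonance [12].

### C. Residual interactions

In this subsection and the next, $N$ is fixed and there are no losses.

Appendix B shows that adding contact interactions $g_P$, of either sign, to any set of pairs $P$ of free atoms changes the half-period propagator by at most $2.1\sum_P|g_P|$ in operator norm. For $g_b\neq0$ the $b$ propagator is thus within $1.05\,|g_b|N_b(N_b-1)$ of its ideal value.

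We have $n^2(n-1)^2=n^{(4)}+4n^{(3)}+2n^{(2)}$. The triangle inequality and the argument of section IV A then give

$$\sqrt{1-\mathcal F}\le\frac{\pi}{g_a}\sqrt{\frac{e_N}3}\;\bar N_a(\bar N_a+3)+1.05\,|g_b|\,\bar N_b(\bar N_b+2). \tag{16}$$

The tolerance on $g_b$ does not depend on temperature.

For $g_a=\infty$ the same estimate covers a residual $a$-$b$ coupling $g_{ab}$, because the sign $S$ of the $a$ atoms commutes with that interaction. Since $N_aN_b\le N^2/4$, it adds at most $0.53\,|g_{ab}|N^2$ to the right side of (16).

### D. Equal couplings in the two components

The multimode analysis of Ref. [3] takes $g_a=g_b=g$. This case can be treated as well, with no tuning of scattering lengths.

During the time $\pi/\omega$, give the $b$ guide the axial frequency $2\omega$ and turn it end over end about its centre. The frequency is meant in the rotating frame, where the centrifugal potential is also harmonic. The turn acts on the $b$ coordinates as $\Pi$.

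For $g=\infty$, the $b$ atoms complete two half periods, which by (8) give the factor $(-1)^{N_b}$. We recover (6) with $(-1)^{\hat N_b}$ in place of $(-i)^{\hat N_b}$, that is, the same cat rotated about the $z$ axis.

For finite $g$, the $b$ Hamiltonian $h_n'$ is unitarily equivalent, by a dilation, to $2h_n(g/\sqrt2)$. Its half-period propagator therefore obeys (14) with $\langle h_n'\rangle$ on the right side, and $\langle h_n'\rangle\le4\langle h_n(g)\rangle\le4ne_N$. Two half periods at most double the error in norm. Hence

$$\sqrt{1-\mathcal F}\le\frac\pi g\sqrt{\frac{e_N}3}\,\Big[\bar N_a(\bar N_a+3)+4\bar N_b(\bar N_b+3)\Big]. \tag{17}$$

This variant also works at any temperature, but it does not compensate the losses in $b$.

## V. Conclusion

The condition $k_BT<\Delta/4$ is not intrinsic to the collisional preparation of cat states in a Bose gas. With one impenetrable and one ideal component in harmonic guides, the spin and the motion factorize exactly after half a period. The resulting cat is unaffected by temperature and number fluctuations, and one-body losses in the ideal component only reduce its size. At finite coupling its fidelity obeys (13).

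These results have the following limits.

- They are proved for the one-dimensional contact Hamiltonian (2) with ideal control operations. They do not change the conclusion of Ref. [3] for its own three-dimensional protocol.
- A real guide must remain in its transverse ground state. Anharmonicity and the energy dependence of the scattering amplitude would add errors that we have not bounded.
- The compensation of two-body losses, obtained in Ref. [3] for two modes, has not been extended to the multimode problem.
- We do not claim that the power of $\bar N_a$ in (13) is optimal.

## Appendix A: Half-period propagator at strong repulsion

We prove (14). The cases $n\le1$ are trivial, so let $n\ge2$ and $0<g<\infty$.

The operator $h_n(g)$ is defined by its quadratic form $Q$ on the space $\mathcal D$ of symmetric functions with $\nabla\psi$ and $|x|\psi$ square integrable. It has compact resolvent and commutes with $\Pi$. Let $\psi$ be a normalized eigenfunction with energy $E$, and write

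$$x_{ij}=x_i-x_j,\qquad \partial_{ij}=\tfrac12(\partial_i-\partial_j),\qquad C=\sum_{i<j}\int\delta(x_{ij})|\psi|^2 .$$

The quantity $g^2C$ is proportional to Tan's contact [13]. We bound it for all eigenstates with a virial identity, in the spirit of Lavine's commutator method for repulsive interactions [14].

### 1. Virial identity

Let $f$ be odd and smooth, with $w=f'$ and its derivatives bounded. Consider the vector field $V_i=\sum_{j\ne i}f(x_{ij})$. Its flow $\phi_\epsilon$ commutes with permutations and preserves each hyperplane $x_{ij}=0$. With $J_\epsilon$ the Jacobian, define the unitary operators

$$(T_\epsilon\psi)(\phi_\epsilon(x))=J_\epsilon(x)^{-1/2}\psi(x),$$

and set $Q_\epsilon(\psi,\chi)=Q(T_\epsilon\psi,T_\epsilon\chi)$. A change of variables gives

$$Q_\epsilon(\psi,\psi)=\int\Big[\tfrac12\big|(D\phi_\epsilon)^{-\mathsf T}\big(\nabla\psi-\tfrac12\psi\nabla\ln J_\epsilon\big)\big|^2+\tfrac12|\phi_\epsilon|^2|\psi|^2+g\sum_{i<j}\delta(\phi_{\epsilon,i}-\phi_{\epsilon,j})|\psi|^2\Big].$$

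This is differentiable in $\epsilon$ as a bounded form on $\mathcal D$.

As in Weidmann's proof of the virial theorem [15], the eigenvalue equation yields

$$Q_\epsilon(\psi,T_{-\epsilon}\psi)=Q(T_\epsilon\psi,\psi)=E\langle\psi|T_{-\epsilon}\psi\rangle=Q(\psi,T_{-\epsilon}\psi).$$

Subtract the last member from the first and divide by $\epsilon$. Since $T_{-\epsilon}\psi\to\psi$ in $\mathcal D$, the derivative of $Q_\epsilon(\psi,\psi)$ vanishes at $\epsilon=0$.

To evaluate this derivative we use

$$x\cdot V=\sum_{i<j}x_{ij}f(x_{ij}),\qquad {\rm div}\,V=2\sum_{i<j}w(x_{ij}),\qquad \nabla\bar\psi\cdot DV\,\nabla\psi=4\sum_{i<j}w(x_{ij})|\partial_{ij}\psi|^2 .$$

On the hyperplane $x_{ij}=0$, the ratio $(V_i-V_j)/x_{ij}$ tends to

$$b_{ij}=2w(0)+\sum_{k\ne i,j}w(x_{ik}),$$

so the corresponding $\delta$ function is multiplied by $1-\epsilon b_{ij}+O(\epsilon^2)$. We obtain

$$\sum_{i<j}\langle x_{ij}f(x_{ij})\rangle=\sum_{i<j}\int\Big[4w(x_{ij})|\partial_{ij}\psi|^2+w'(x_{ij})\,\partial_{ij}|\psi|^2+g\,b_{ij}\,\delta(x_{ij})|\psi|^2\Big]. \tag{A1}$$

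By smoothing and dominated convergence, (A1) also holds when $w$ is only bounded and Lipschitz.

### 2. Size of the cloud

Take $f(r)=r/n$, so that $b_{ij}=1$. Let $X$ be the centre of mass, $R^2=\sum_i(x_i-X)^2$, and $K_{\rm rel}$ the mean kinetic energy of the relative motion. Equation (A1) reads $\langle R^2\rangle=2K_{\rm rel}+gC$. The centre-of-mass energy $E_{\rm cm}$ is at least $1/2$, so

$$E=E_{\rm cm}+K_{\rm rel}+\tfrac12\langle R^2\rangle+gC=E_{\rm cm}+\langle R^2\rangle+\tfrac12gC\ \ge\ \tfrac12+\langle R^2\rangle .$$

For positions in increasing order, $\sum_{i<j}|x_{ij}|=\sum_k(2k-n-1)(x_k-X)$. Also, $\sum_k(2k-n-1)^2=s_n^2$. The Cauchy-Schwarz inequality then gives

$$\sum_{i<j}\langle|x_{ij}|\rangle\le s_n\sqrt{E-1/2}. \tag{A2}$$

### 3. Bound on the contact

Let $v(r)=1+g|r|/2$ be the zero-energy scattering solution, and choose

$$f={\rm sgn}(r)\,(1-v^{-2}),\qquad w=g\,v^{-3},\qquad \lambda=v'/v .$$

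For $r\neq0$ one has $w'=-3w\lambda$ and $(w\lambda)'=-4w\lambda^2$. Therefore

$$4w|\partial_r\psi|^2+w'\partial_r|\psi|^2=4w|\partial_r\psi-\lambda\psi|^2+\partial_r\big(w\lambda|\psi|^2\big). \tag{A3}$$

Apply this with $r=x_{ij}$ and $\partial_r=\partial_{ij}$. The function $w\lambda$ jumps by $g^2$ at $r=0$. The last term of (A3), integrated over $r\ne0$, thus equals $-g^2|\psi|^2_{r=0}$.

Since $w>0$, the three-body part of $b_{ij}$ is nonnegative and $gb_{ij}\ge2gw(0)=2g^2$. The right side of (A1) is then at least $(2g^2-g^2)C$. On the left side, $rf(r)\le|r|$. Together with (A2), we find

$$g^2C\ \le\ \sum_{i<j}\langle|x_{ij}|\rangle\ \le\ s_n\sqrt{E-1/2}. \tag{A4}$$

As a check, in the two-atom ground state at $g\to\infty$ the first two members both equal $4/\sqrt{2\pi}\simeq1.60$, and the third is $\sqrt3$.

### 4. Displacement of the levels

In each parity sector, $h_n(g)$ is a self-adjoint analytic family of type (B) with compact resolvent. Such a family has a complete orthonormal set of eigenvectors that are analytic in $g$ on the real axis, as are the eigenvalues (Ref. [16], Chap. VII, Theorem 3.9 and Remark 4.22).

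Along each branch $dE/dg=C\ge0$. By (A4), the derivative of $\sqrt{E-1/2}$ is at most $s_n/(2g^2)$. The energy therefore increases to a finite limit $E+d$ as $g\to\infty$, with

$$\sqrt{E+d-1/2}-\sqrt{E-1/2}\le\frac{s_n}{2g}. \tag{A5}$$

This limit is an eigenvalue of $h_n(\infty)$ with the same parity $\varsigma$. Indeed, the eigenfunctions along the branch are bounded in $\mathcal D$, so a subsequence converges weakly in $\mathcal D$ and strongly in $L^2$. The limit function vanishes at contact, because $C\le E/g\to0$. It satisfies the eigenvalue equation against all test functions that vanish at contact.

By (8), we then have $e^{-i\pi(E+d)}=e^{-i\pi n^2/2}\varsigma$.

Put $d_1=\min(d,1)$. Inequality (A5) also holds with $d_1$ in place of $d$. Multiplying it by the sum of the two square roots and using concavity,

$$d_1\le\frac{s_n}{g}\sqrt{E-\tfrac12+\tfrac{d_1}2}\le\frac{s_n\sqrt E}{g}.$$

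Consequently

$$\big|e^{-i\pi E}-e^{-i\pi n^2/2}\varsigma\big|=|e^{i\pi d}-1|\le\pi d_1\le\frac{\pi s_n\sqrt E}{g}.$$

The three operators in (14) are diagonal in the same basis. Expanding $\Psi$ in that basis proves (14).

## Appendix B: Half-period propagator at weak coupling

Let $H_0=h_N(0)$ act on $L^2(\mathbb R^N)$, and let $H=H_0+\sum_Pg_P\,\delta(x_{ij})$, where $P=\{i,j\}$ runs over pairs. We prove that

$$\big\|e^{-i\pi H}-e^{-i\pi H_0}\big\|\le2.1\sum_P|g_P| . \tag{B1}$$

The argument is of Birman-Schwinger type, with pair estimates analogous to those of Ref. [17].

Let $y_P=x_{ij}/\sqrt2$, and let $\tau_P$ denote restriction to $y_P=0$, so that $\delta(x_{ij})=\tau_P^\dagger\tau_P/\sqrt2$. Take an eigenfunction $\psi$ of $H$ with energy $E$ and parity $\varsigma$. Set

$$z=e^{i\pi E}(-i)^N\varsigma,\qquad G=\int_0^\pi e^{-it(H_0-E)}\,dt .$$

The operator $G$ is a function of $H_0$ that decays as $1/H_0$, so $\tau_PG\tau_{P'}^\dagger$ is well defined. Applying $G$ to the eigenvalue equation gives

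$$i(z-1)\psi=-\frac1{\sqrt2}\sum_{P'}g_{P'}\,G\,\tau_{P'}^\dagger\tau_{P'}\psi .$$

If all the $\tau_P\psi$ vanish, then $z=1$. Otherwise, apply the $\tau_P$ for which $\|\tau_P\psi\|$ is largest. In both cases

$$|z-1|\le\frac\Lambda{\sqrt2}\sum_P|g_P|,\qquad \Lambda=\max_{P,P'}\|\tau_PG\tau_{P'}^\dagger\| . \tag{B2}$$

To bound $\Lambda$ we use the one-dimensional oscillator kernel

$$(2\pi i\sin t)^{-1/2}\exp\Big[i\,\frac{(y^2+y'^2)\cos t-2yy'}{2\sin t}\Big].$$

Coordinates orthogonal to $y_P$ and $y_{P'}$ contribute only a unitary factor. There are three cases.

**Identical pairs.** The norm of $\tau_Pe^{-itH_0}\tau_P^\dagger$ is $(2\pi\sin t)^{-1/2}$.

**One common atom.** In the plane of $y_P$ and $y_{P'}$, the hyperplanes are two lines at $60^\circ$, with arc lengths $s$ and $s'$. Up to phases that depend on $s$ or $s'$ alone, the kernel is $(2\pi\sin t)^{-1}e^{-iss'/(2\sin t)}$. By Plancherel's theorem its norm is $(\pi\sin t)^{-1/2}$.

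These two bounds are unchanged by parallel displacements of the hyperplanes. They therefore hold uniformly for smoothed restrictions, which allows us to exchange restriction and time integration. In both cases

$$\|\tau_PG\tau_{P'}^\dagger\|\le\int_0^\pi\frac{dt}{\sqrt{\pi\sin t}}=\frac{\Gamma(1/4)}{\Gamma(3/4)}<2.96 .$$

**Disjoint pairs.** Now $y_P$ and $y_{P'}$ are orthogonal. Expand a function $F$ on the hyperplane $y_{P'}=0$ as $\sum_k\varphi_k(y_P)F_k$, where the $\varphi_k$ are the oscillator eigenfunctions. Its evolution along $y_P$, restricted to $y_P=0$, is

$$\tilde F(t)=\sum_ke^{-it(k+1/2)}\varphi_k(0)F_k .$$

Only even $k$ contribute, and their exponentials are orthogonal on $[0,\pi]$. Since $\varphi_k(0)^2\le\pi^{-1/2}$, we get

$$\int_0^\pi\|\tilde F(t)\|^2dt\le\sqrt\pi\,\|F\|^2 .$$

The same holds for a function $F'$ on $y_P=0$, evolved backwards along $y_{P'}$. The modulus of $\langle F'|\tau_Pe^{-itH_0}\tau_{P'}^\dagger|F\rangle$ is at most $\|\tilde F'(t)\|\,\|\tilde F(t)\|$. The Cauchy-Schwarz inequality in time then gives $\|\tau_PG\tau_{P'}^\dagger\|\le\sqrt\pi$.

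Altogether $\Lambda/\sqrt2<2.1$. Both propagators in (B1) are diagonal in a common eigenbasis of $H$ and $\Pi$, where their eigenvalues differ in modulus by $|z-1|$. Equation (B2) thus proves (B1).
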